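\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mm}{\mathbf m}

\begin{document}

\title{K-theory and Morava K-theory of real Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{n,k}$ be the Grassmann manifold of $k$-planes in $\R^n$. For all $n$ and $k$ we determine the complex $K$-ring of $G_{n,k}$, both by generators and relations and as an abelian group. Podder and Sankaran had done this when $4$ divides $n$ and $k$ is odd. We also compute additively the $2$-primary Morava $K$-theory of $G_{n,k}$ at every height, which proves the conjectures of Kuhn and Lloyd.
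\end{abstract}
\maketitle

\section{Introduction}
Let $G_{n,k}=\SO(n)/S(\O(k)\times\O(n-k))$ be the manifold of $k$-planes in $\R^n$, where $n\ge3$ and $1\le k\le n-1$. It carries the canonical $k$-plane bundle $\gamma$, the orthogonal complement $\beta$ of $\gamma$, and the Hopf line bundle $\xi=\Lambda^k\gamma\cong\Lambda^{n-k}\beta$. The purpose of this paper is to determine the ring $K^*(G_{n,k})$ with no restriction on $n$ and $k$.

The $K$-ring of the projective space $G_{n,1}$ was found by Adams \cite{adams}. That of the oriented Grassmann manifold is due to Atiyah and Hirzebruch \cite{ah} and to Sankaran and Zvengrowski \cite{sz}. For $G_{n,k}$ itself, Podder and Sankaran \cite[Theorem 1.1]{ps} settled the case where $n\equiv0\pmod 4$ and $k$ is odd. For general $n,k$ they proved that the subring $\mathcal K_{n,k}$ generated by the exterior powers of $\gamma\otimes\C$ has finite index in $K^0(G_{n,k})$. They also showed that $\mathcal K_{n,k}$ is the quotient of an explicit ring $K_{n,k}$ by a finite ideal, and suggested that this ideal might be zero. We know of no later work on the remaining cases.

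To state our results, put
\begin{gather*}
m=\lfloor n/2\rfloor,\qquad s=\lfloor k/2\rfloor,\qquad t=\lfloor (n-k)/2\rfloor,\qquad N=\tbinom{s+t}{s},\\
\nu=\lfloor (n-1)/2\rfloor,\quad s'=\lfloor (k-1)/2\rfloor,\quad t'=\lfloor (n-k-1)/2\rfloor,\quad N'=\tbinom{s'+t'}{s'}.
\end{gather*}

\begin{theorem}\label{main}
Let $S=\Z[\lambda_1,\ldots,\lambda_k;\mu_1,\ldots,\mu_{n-k};\theta]$ and set $\lambda_0=\mu_0=1$. Let $\mathcal I\subset S$ be the ideal generated by\\
(i) $\theta^2-1$ and $2^\nu(\theta-1)$,\\
(ii) $\lambda_{k-p}-\theta\lambda_p$ for $0\le p\le k$, and $\mu_{n-k-q}-\theta\mu_q$ for $0\le q\le n-k$,\\
(iii) $\sum_{p+q=j}\lambda_p\mu_q-\binom nj$ for $1\le j\le s+t$.\\
Sending $\lambda_p,\mu_q,\theta$ to the complexifications of $\Lambda^p\gamma,\Lambda^q\beta,\xi$ defines a ring isomorphism $S/\mathcal I\cong K^0(G_{n,k})$. Additively,
\[K^0(G_{n,k})\cong\Z^N\oplus(\Z/2^\nu)^{N'},\]
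and the torsion subgroup is the ideal $\langle\theta-1\rangle$. The $K^0(G_{n,k})$-module $K^1(G_{n,k})$ is generated by a single element $\omega$, which satisfies $\omega^2=0$. Moreover:\\
(a) If $n$ is odd, then $K^1(G_{n,k})=0$.\\
(b) If $k$ and $n-k$ are even, then $\omega$ has annihilator $\langle\theta+1,2^\nu,\lambda_s,\mu_t\rangle$, and $K^1(G_{n,k})\cong(\Z/2^\nu)^{N'}$.\\
(c) If $k$ and $n-k$ are odd, then $\omega$ has annihilator $\langle\theta-1\rangle$, and $K^1(G_{n,k})\cong\Z^N$.
\end{theorem}

When $4\mid n$ and $k$ is odd, replacing $\lambda_p,\mu_q$ by $\theta^p\lambda_p,\theta^q\mu_q$ gives the presentation of $K^0(G_{n,k})$ in \cite{ps}. The following consequence removes both indeterminacies mentioned above, and sharpens the bounds in \cite[Theorem 4.10]{ps} to an equality.

\begin{corollary}\label{cor}
For all $n,k$ we have $K_{n,k}\cong\mathcal K_{n,k}=K^0(G_{n,k})$. The element $[\xi\otimes\C]-1$ has order exactly $2^{\lfloor(n-1)/2\rfloor}$.
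\end{corollary}

Complex $K$-theory mod $2$ is the first of the Morava $K$-theories $K(h)$, $h\ge1$, at the prime $2$. Our second theorem treats all of them. Let $Q_h$ be the Milnor primitive of degree $2^{h+1}-1$, and let $H^*(-;Q_h)$ be the homology of $Q_h$ acting on mod $2$ cohomology.

\begin{theorem}\label{main2}
Let $h\ge1$ and $n=2^{h+1}-\varepsilon+2l$, where $\varepsilon\in\{0,1\}$ and $l\ge0$. Then
\[\dim_{K(h)_*}K(h)^*(G_{n,k})=\dim_{\F_2}H^*(G_{n,k};Q_h)=\sum_{j\ge0}\binom{2^{h+1}-\varepsilon}{k-2j}\binom lj .\]
In particular, the Atiyah--Hirzebruch spectral sequence for $K(h)^*(G_{n,k})$ collapses after the differential $d_{2^{h+1}-1}$.
\end{theorem}

These two formulas are Conjectures 1.3 and 1.7 of Kuhn and Lloyd \cite{kl}, who proved them for $k\le2$ and for $n\le2^{h+1}$. In the latter range the dimension is $\binom nk$, so every $n$ is now covered. They also proved that the sum in Theorem \ref{main2} is always a lower bound for $\dim K(h)^*(G_{n,k})$. We use that result and supply the upper bound. We also find the degrees of the classes (Remark \ref{graded}), but we do not determine the products in $K(h)^*(G_{n,k})$.

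As in \cite{ps}, Theorem \ref{main} is proved with the Hodgkin spectral sequence, which is recalled in \S2. The method of \cite{ps} needs the isotropy group in $\Spin(n)$ to be the direct product of its identity component with $\Z/2$. In \S3 we avoid this by restricting characters to the two components separately. The two resulting rings are free modules over suitable polynomial rings, and this leads to the proof in \S4. Theorem \ref{main2} is proved in \S5, independently of the earlier sections, by computing the $Q_h$-homology of the $\U(m)$-equivariant cohomology of $G_{n,k}$.

\section{The Hodgkin spectral sequence}
Let $G$ be a compact simply connected Lie group and $H$ a closed subgroup. The complex representation ring $RH$ is an $RG$-module by restriction, and $\Z$ is an $RG$-module by dimension. There is a multiplicative spectral sequence with $E_2$-term $\tor^{RG}_*(RH,\Z)$ which converges to $K^*(G/H)$; see \cite{hodgkin}, \cite{mcleod}, \cite{roux}. The group $\tor_p$ contributes to $K^{-p}$, and $d_r$ lowers $p$ by $r$. The edge homomorphism takes a representation of $H$ to its associated bundle. We need only the following special case.

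\begin{theorem}\label{hodgkin}
If $\tor_p^{RG}(RH,\Z)=0$ for $p\ge2$, then the edge homomorphism $RH\otimes_{RG}\Z\to K^0(G/H)$ is a ring isomorphism, and $K^1(G/H)\cong\tor_1^{RG}(RH,\Z)$ as $RH$-modules.
\end{theorem}

\subsection{Change of rings}\label{change}
Suppose that $RG=\Lambda[y_1,\ldots,y_r]$ is a polynomial ring over a subring $\Lambda$, and that the $RG$-module $M$ is free over $\Lambda$. Then $\tor^{RG}_*(M,\Z)$ is, naturally in $M$, the homology of the Koszul complex of the elements $y_i-\dim y_i$ acting on $M\otimes_\Lambda\Z$. This is the degenerate case of the change of rings spectral sequence \cite[Chapter XVI, Theorem 6.1]{ce}.

\section{The representation ring of $H_{n,k}$}
Let $G=\Spin(n)$ and let $H=H_{n,k}$ be the inverse image of $S(\O(k)\times\O(n-k))$, so that $G_{n,k}=G/H$. The subgroup $H^0=\Spin(k)\cdot\Spin(n-k)$ has index $2$ in $H$. We refer to the three cases of Theorem \ref{main} as (a), (b), (c). The theorem is symmetric in $k$ and $n-k$, so \emph{in case (a) we assume that $k$ is even}.

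Write $\Lambda_j$ for the exterior powers of the standard complex representation, and $\Delta,\Delta^\pm$ for the spin and half-spin representations. The following facts are classical; see \cite[Chapter VI, \S\S6--7]{btd}, and also \cite{minami} for (iii).

\begin{theorem}\label{classical}
(i) For $a\ge1$, $R\Spin(2a+1)$ is the polynomial ring $\Z[\Lambda_1,\ldots,\Lambda_{a-1},\Delta]$, and $\Delta^2=\Lambda_a+\Lambda_{a-1}+\cdots+1$.\\
(ii) For $a\ge2$, $R\Spin(2a)$ is the polynomial ring $\Z[\Lambda_1,\ldots,\Lambda_{a-2},\Delta^+,\Delta^-]$, and
\[\Delta^+\Delta^-=\Lambda_{a-1}+\Lambda_{a-3}+\cdots,\qquad(\Delta^+)^2+(\Delta^-)^2=\Lambda_a+2\Lambda_{a-2}+2\Lambda_{a-4}+\cdots.\]
(iii) The complex representation ring of $\O(r)$ is generated by $\Lambda_1,\ldots,\Lambda_r$.
\end{theorem}

Let $P_r=\Z[\Lambda_1,\ldots,\Lambda_{\lfloor r/2\rfloor}]\subset R\Spin(r)$; it is a polynomial ring. The ring $\Z[x,y]$ is free over $\Z[xy,x^2+y^2]$ with basis $1,x^2,x,y$. Hence $R\Spin(r)$ is a free $P_r$-module with basis
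\begin{equation}\label{basis}
\{1,\Delta\}\quad(r\text{ odd}),\qquad\{1,(\Delta^+)^2,\Delta^+,\Delta^-\}\quad(r\text{ even}).
\end{equation}
For $\Spin(1)=\{\pm1\}$ and the circle $\Spin(2)$, this and the displayed identities in (ii) are checked directly. Conjugation by an orientation reversing isometry fixes $P_r$ and $\Delta$, and interchanges $\Delta^+$ and $\Delta^-$.

We call a representation \emph{even} or \emph{odd} according as the kernel element $-1$ acts by $1$ or $-1$. Subscripts $1$ and $2$ will refer to $\Spin(k)$ and $\Spin(n-k)$. The ring $RH^0$ is the part of $R\Spin(k)\otimes R\Spin(n-k)$ in which the two factors have the same parity. Comparing weights, the spin representations of $G$ restrict to $H^0$ as follows:
\begin{equation}\label{spin}
\begin{array}{ll}
\text{(a)}&\Delta=(\Delta_1^++\Delta_1^-)\Delta_2,\\[2pt]
\text{(b)}&\Delta^+=\Delta_1^+\Delta_2^++\Delta_1^-\Delta_2^-,\quad\Delta^-=\Delta_1^+\Delta_2^-+\Delta_1^-\Delta_2^+,\\[2pt]
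\text{(c)}&\Delta^+=\Delta^-=\Delta_1\Delta_2.
\end{array}
\end{equation}

Let $\lambda_p,\mu_q\in RH$ be the exterior powers of $\C^k$ and $\C^{n-k}$, and let $\theta=\lambda_k=\mu_{n-k}$ be the nontrivial character of $H/H^0$. Since $\C^k$ and $\C^{n-k}$ are self-dual,
\begin{equation}\label{dual}
\lambda_{k-p}=\theta\lambda_p,\qquad\mu_{n-k-q}=\theta\mu_q .
\end{equation}
An element and its restrictions will be denoted by the same symbol.

Conjugation by an element of $H\setminus H^0$ induces an involution $\sigma$ of $RH^0$, reversing orientation in both factors. Let $W$ be an irreducible representation of $H^0$. If $\sigma W=W$, then $W$ has exactly two extensions $V$ and $\theta V$ to $H$. Otherwise the induced representation is irreducible, restricts to $W+\sigma W$, and has character zero outside $H^0$. All irreducible representations of $H$ arise in these ways. Therefore restriction maps $RH$ onto
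\[R^+:=(RH^0)^\sigma,\]
with kernel $(1-\theta)RH$. Let $R^-$ be the ring of functions on $H\setminus H^0$ that are restrictions of virtual characters of $H$. The character of $(1-\theta)x$ vanishes on $H^0$ and equals $2x$ elsewhere. So we have an exact sequence of $RH$-modules
\begin{equation}\label{ses}
0\longrightarrow R^-\xrightarrow{\ 1-\theta\ }RH\longrightarrow R^+\longrightarrow0 .
\end{equation}

Let $P=P_k\otimes P_{n-k}=\Z[\lambda_1,\ldots,\lambda_s,\mu_1,\ldots,\mu_t]\subset R^+$. Let $P'\subset R^-$ be the subring generated by $\lambda_1,\ldots,\lambda_{s'},\mu_1,\ldots,\mu_{t'}$. In $R^-$ we have $\theta=-1$. By \eqref{dual}, $\lambda_{k-p}=-\lambda_p$ there, and so $\lambda_{k/2}=0$ if $k$ is even; likewise for the $\mu_q$. Thus $P'$ contains every $\lambda_p$ and $\mu_q$.

\begin{proposition}\label{plus}
The $P$-module $R^+$ is free, with basis $\{1,\Delta\}$ in case (a), $\{1,(\Delta^+)^2,\Delta^+,\Delta^-\}$ in case (b), and $\{1,\Delta^+\}$ in case (c).
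\end{proposition}
\begin{proof}
In case (c), $\sigma$ is trivial and the claim follows from \eqref{basis} and \eqref{spin}.

In cases (a) and (b), $\sigma$ permutes without fixed points the $P$-basis of the odd part of $RH^0$ given by \eqref{basis}. By \eqref{spin}, the orbit sums are $\Delta$ in case (a) and $\Delta^\pm$ in case (b).

For the even part, put $a=(\Delta_1^+)^2$. Then $\sigma a=u-a$ with $u\in P$. In case (a) the even part is $P\oplus Pa$, whose invariants are $P$. In case (b) put also $b=(\Delta_2^+)^2$, so that $\sigma b=v-b$ with $v\equiv\mu_t\pmod{2P}$. The even part has basis $1,a,b,ab$. If $x=x_0+x_1a+x_2b+x_3ab$ is invariant, then
\[2x_1=-vx_3,\qquad 2x_2=-ux_3 .\]
Since $P/2P$ is a domain, $x_3\in2P$. By \eqref{spin}, $(\Delta^+)^2$ is congruent modulo $P$ to $ab+(u-a)(v-b)$, in which $ab$ has coefficient $2$. Subtracting $(x_3/2)(\Delta^+)^2$ from $x$, we may assume $x_3=0$, and then $x_1=x_2=0$. Hence the even invariants have basis $1,(\Delta^+)^2$.
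\end{proof}

\begin{proposition}\label{minus}
In cases (a) and (b), $R^-=P'$, and the spin or half-spin representations of $G$ restrict to zero in $R^-$. In case (c), $R^-$ is a free $P'$-module with basis $\{1,\Delta^+\}$. In that case, moreover, $\Delta^-=\theta\Delta^+$ in $RH$, and the kernel of $RH\to R^-$ is $(1+\theta)RH$.
\end{proposition}
\begin{proof}
In cases (a) and (b), let $V$ be an irreducible representation of $H$ with nonzero image in $R^-$. Its restriction to $H^0$ is an irreducible $W_1\otimes W_2$ in which both factors are invariant under reversal of orientation. Since $k$ is even, \eqref{basis} shows that each odd invariant element of $R\Spin(k)$ has the form $x+\sigma x$. Such an element is not the class of an irreducible representation. So $W_1$ and $W_2$ are even, and being invariant they extend to $\O(k)$ and $\O(n-k)$. The tensor product of the extensions is $V$ or $\theta V$. By Theorem \ref{classical}(iii), the image of $V$ lies in $P'$. We have also shown that every odd representation of $H$ maps to zero in $R^-$.

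In case (c), let $z\in G$ be a lift of $-I_n$. It is central, it lies in $H\setminus H^0$, and it acts on $\Delta^+$ and $\Delta^-$ by opposite scalars $\zeta$ and $-\zeta$. With \eqref{spin} this gives $\Delta^-=\theta\Delta^+$. Since $z^2=\pm1$, the element $z$ acts by $\pm1$ on each even irreducible representation of $H$, and by $\pm\zeta$ on each odd one. Translation by $z$ therefore identifies $R^-$ with the ring $P\oplus\zeta P\Delta^+$ of functions on $H^0$. It takes $\lambda_p,\mu_q,\Delta^+$ to $(-1)^p\lambda_p,(-1)^q\mu_q,\zeta\Delta^+$. As $s'=s$ and $t'=t$, this gives the stated basis. Finally, $\theta$ permutes the irreducible representations of $H$ without fixed points, so the annihilator of $1-\theta$ is $(1+\theta)RH$.
\end{proof}

\begin{corollary}\label{gen}
As an $RG$-algebra, $RH$ is generated by the $\lambda_p$ and $\mu_q$.
\end{corollary}
\begin{proof}
The subalgebra they generate contains $\theta$ and maps onto both $R^+$ and $R^-$. Now use \eqref{ses}.
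\end{proof}

\section{The restriction homomorphism $R\Spin(n)\to RH_{n,k}$}
The element $\Lambda_j\in RG$ restricts to $f_j=\sum_{p+q=j}\lambda_p\mu_q$. The argument for the next lemma is that of \cite[Lemma 2.6]{sz} and \cite[Lemma 4.2]{ps}, applied on both components of $H$.

\begin{lemma}\label{free}
The elements $f_1,\ldots,f_{s+t}$ are algebraically independent in $P$, and $P$ is free of rank $N$ over the ring they generate. The ring $P'$ is a polynomial ring on its given generators, and the same assertions hold for $P'$, $f_1,\ldots,f_{s'+t'}$ and $N'$.
\end{lemma}
\begin{proof}
For $g\in\O(k)$ with $\det g=-1$ we have
\[\sum_p\lambda_p(g)x^p=\det(1+xg)=c(x)\prod_{i=1}^{s'}(1+y_ix+x^2).\]
Here $c(x)$ is $1-x^2$ or $1-x$ according as $k$ is even or odd, and the $y_i$ range freely over $[-2,2]$. For $p\le s'$, the coefficient of $x^p$ is the $p$th elementary symmetric function of the $y_i$ plus an integral combination of the lower ones. The same holds for the $\mu_q$, in $t'$ further variables, and for the $f_j$, in all $s'+t'$ variables. Thus $P'$ is the ring of invariants of $S_{s'}\times S_{t'}$ in $\Z[y_1,\ldots,y_{s'+t'}]$, and $\Z[f_1,\ldots,f_{s'+t'}]$ is the ring of invariants of $S_{s'+t'}$. The former is free of rank $N'$ over the latter, by the Leray--Hirsch theorem for $B\U(s')\times B\U(t')\to B\U(s'+t')$.

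For $P$, take $\det g=1$. Then there are $s$ quadratic factors, $c(x)$ is $1$ or $1+x$, and the argument is unchanged.
\end{proof}

Define a subring $\Lambda\subset RG$ by
\[\Lambda=\begin{cases}\Z[\Lambda_1,\ldots,\Lambda_{m-1}]&\text{in case (a)},\\
\Z[\Lambda_1,\ldots,\Lambda_{m-2}]&\text{in case (b)},\\
\Z[\Lambda_1,\ldots,\Lambda_{m-2},\Delta^+]&\text{in case (c)}.\end{cases}\]

\begin{proposition}\label{modules}
In all cases $R^-$ is free of rank $N'$ over $\Lambda$. The module $R^+$ is free of rank $N$ over $RG$ in cases (a) and (b), and over $\Lambda$ in case (c).
\end{proposition}
\begin{proof}
In cases (a) and (b) we have $s+t=m$. By \eqref{basis} and Proposition \ref{plus}, the map $P\otimes_{P_n}RG\to R^+$ takes a $P$-basis to a $P$-basis, so it is an isomorphism. Lemma \ref{free} now gives the claim for $R^+$. It also gives the claim for $R^-=P'$, since $s'+t'$ is $m-1$ in case (a) and $m-2$ in case (b).

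In case (c), $s+t=s'+t'=m-1$. In $R^\pm$ we have
\[(\Delta^+)^2=\pm\Delta^+\Delta^-=\pm(f_{m-1}+f_{m-3}+\cdots).\]
So $\Lambda_0=\Z[\Lambda_1,\ldots,\Lambda_{m-2},(\Delta^+)^2]$ maps isomorphically onto $\Z[f_1,\ldots,f_{m-1}]$. As $\Lambda=\Lambda_0\oplus\Lambda_0\Delta^+$, Propositions \ref{plus} and \ref{minus} give $R^+\cong P\otimes_{\Lambda_0}\Lambda$ and $R^-\cong P'\otimes_{\Lambda_0}\Lambda$. Apply Lemma \ref{free} again.
\end{proof}

\subsection{Computation of $\tor^{R\Spin(n)}_*(RH_{n,k},\Z)$}
Write $T_p=\tor_p^{RG}(RH,\Z)$, and put $\bar R=R^-\otimes_\Lambda\Z\cong\Z^{N'}$. Note that $\Delta$ (for $n$ odd) and $\Delta^\pm$ (for $n$ even) have dimension $2^\nu$.

\begin{proposition}\label{tor}
We have $T_p=0$ for $p\ge2$, and
\[(1-\theta)T_0\cong(\Z/2^\nu)^{N'},\qquad T_0/(1-\theta)T_0\cong\Z^N .\]
As an $RH$-module, $T_1$ is zero in case (a), isomorphic to $(1-\theta)T_0$ in case (b), and isomorphic to $T_0/(1-\theta)T_0$ in case (c).
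\end{proposition}
\begin{proof}
In cases (a) and (b), $R^+$ is $RG$-free of rank $N$. So \eqref{ses} gives $T_p\cong\tor_p^{RG}(R^-,\Z)$ for $p\ge1$, together with an exact sequence
\[0\to R^-\otimes_{RG}\Z\to T_0\to\Z^N\to0\]
in which the first map has image $(1-\theta)T_0$. We apply \S\ref{change} to $R^-$, on which the spin representations act by zero.

In case (a), $RG=\Lambda[\Delta]$, and $\Delta-2^\nu$ acts on $\bar R$ as $-2^\nu$. Hence $\tor_0^{RG}(R^-,\Z)=\bar R/2^\nu\bar R$, and the higher groups vanish.

In case (b), $RG=\Lambda[\Delta^+,\Delta^+-\Delta^-]$, and the two Koszul operators act on $\bar R$ as $-2^\nu$ and $0$. Hence $\tor_0$ and $\tor_1$ are both $\bar R/2^\nu\bar R$, and the higher groups vanish.

In case (c) we proceed much as in \cite[\S4]{ps}. By \eqref{ses} and Proposition \ref{modules}, $RH$ is $\Lambda$-free. The ring $B=RH\otimes_\Lambda\Z$ is therefore torsion-free, and
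\[(1-\theta)B\cong\bar R,\qquad B/(1-\theta)B\cong\Z^N .\]
Now $RG=\Lambda[\Delta^+-\Delta^-]$, and in $B$ we have $\Delta^+-\Delta^-=(1-\theta)\Delta^+=2^\nu(1-\theta)$. Thus $T_0=B/2^\nu(1-\theta)B$, the group $T_1$ is the annihilator of $1-\theta$ in $B$, and the other $T_p$ vanish. This proves the assertions about $T_0$.

The annihilator of $1-\theta$ is the kernel of $B\to\bar R$, which is $(1+\theta)B$ by Proposition \ref{minus}. If $(1+\theta)x=0$, then $2x$ vanishes in the torsion-free group $B/(1-\theta)B$, so $x\in(1-\theta)B$. Therefore $T_1\cong B/(1-\theta)B=T_0/(1-\theta)T_0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
By Theorem \ref{hodgkin} and Proposition \ref{tor}, $K^0(G_{n,k})=T_0$ and $K^1(G_{n,k})\cong T_1$. This gives the additive statements, and shows that $K^1(G_{n,k})$ is a cyclic module.

Put $A=S/\mathcal I$. The relations (i) hold in $T_0$ by Proposition \ref{tor}, the relations (ii) by \eqref{dual}, and the relations (iii) because $f_j$ is the restriction of $\Lambda_j$. So there is a ring homomorphism $\kappa:A\to T_0$. It is onto by Corollary \ref{gen}. We prove injectivity on $A/(1-\theta)A$ and on $(1-\theta)A$ separately.

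The ring $A/(1-\theta)A$ is a quotient of $P/\langle f_j-\binom nj:1\le j\le s+t\rangle$, which is $\Z^N$ by Lemma \ref{free}. It maps onto $T_0/(1-\theta)T_0\cong\Z^N$. Hence this map is bijective.

Let $\mathcal J\subset A$ be the ideal generated by $\theta+1$ and $2^\nu$, together with $\lambda_s$ if $k$ is even and $\mu_t$ if $n-k$ is even. By (i) and (ii), $(1-\theta)\mathcal J=0$. The ring $A/\mathcal J$ is a quotient of $P'/\langle2^\nu,\ f_j-\binom nj:1\le j\le s'+t'\rangle$, which has $2^{\nu N'}$ elements by Lemma \ref{free}. The group $(1-\theta)T_0$ also has $2^{\nu N'}$ elements. So the surjections
\[A/\mathcal J\xrightarrow{\ 1-\theta\ }(1-\theta)A\xrightarrow{\ \kappa\ }(1-\theta)T_0\]
are bijections. Thus $\kappa$ is an isomorphism, and $\mathcal J$ is the annihilator of $1-\theta$. Together with Proposition \ref{tor}, this gives the annihilator of $\omega$ in each case.

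Finally, every class in $K^1$ of a finite complex is induced from a unitary group, whose $K$-ring is an exterior algebra on odd generators. Hence $\omega^2=0$.\hfill$\Box$

\medskip
\noindent{\em Proof of Corollary \ref{cor}.}
The ideal generated by $\theta-1$ has exponent $2^\nu$, so $\theta-1$ has order $2^\nu$. Since $\gamma\oplus\beta$ is trivial, the relations (iii) hold in $K^0(G_{n,k})$ for all $j\le n$. They express the $\mu_q$ recursively as polynomials in the $\lambda_p$, and $\theta=\lambda_k$. So $\mathcal K_{n,k}=K^0(G_{n,k})$. The ring $K_{n,k}$ of \cite[Definition 5.2]{ps} is defined by (i), (ii), and (iii) for all $j\le n$, with the order of $[\xi\otimes\C]-1$ in place of $2^\nu$. It is therefore $S/\mathcal I$.\hfill$\Box$

\section{Morava $K$-theory of $G_{n,k}$}
In this section cohomology has coefficients in $\F_2$ unless stated otherwise. Fix $h\ge1$, put $d=2^h$ and $Q=Q_h$, and write $n=2m+\varepsilon$. The operation $Q$ is a derivation of degree $2d-1$ with $Q^2=0$, and $Qx=x^{2d}$ when $x$ has degree one. It kills squares. As its degree is odd, it also kills Chern classes and Thom classes of complex bundles. We write $\cH(V)$ for the $Q$-homology of $V$, and $\Pi(V)$ for the Poincar\'e series in a variable $q$. Inequalities between series are meant coefficientwise.

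The first differential in the Atiyah--Hirzebruch spectral sequence for $K(h)$ is $v_hQ$. Combining this with the lower bound of Kuhn and Lloyd \cite[Theorem 1.2 and Lemma 1.5]{kl}, we have, for $n=2d-\varepsilon+2l$ with $l\ge0$,
\begin{equation}\label{KL}
\dim H^*(G_{n,k};Q)\ \ge\ \dim K(h)^*(G_{n,k})\ \ge\ \sum_j\binom{2d-\varepsilon}{k-2j}\binom lj .
\end{equation}

Let $U=\U(m)$ act on $\R^n=\C^m\oplus\R^\varepsilon$, and put
\[C=H^*BU=\F_2[c_1,\ldots,c_m],\qquad X=H^*_U(G_{n,k}),\qquad M=\cH(X).\]
Since $Q$ is $C$-linear, $M$ is a $C$-module. We shall bound $\Pi(M)$ from above, and then construct enough elements to attain the bound. This will reveal the module structure of $M$.

Call an integer $i$ \emph{admissible} if $0\le i\le\min(k,n-k)$ and, when $n$ is even, $i\equiv k\pmod2$. For such $i$ there are unique integers $a_i,b_i\ge0$ and $0\le\delta_i\le\varepsilon$ with
\[k=2a_i+i+\delta_i,\qquad m=a_i+i+b_i .\]
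Let $g_i$ be the Gaussian binomial coefficient $\genfrac[]{0pt}{}{m-i}{a_i}$ in the variable $q^4$, and put $F_i=g_i\prod_{r=1}^{m-i}(1-q^{2r})^{-1}$.

\subsection{The $Q$-homology of $B\O(j)$}
We identify $H^*B\O(j)$ with the symmetric polynomials in $x_1,\ldots,x_j$, and $\widetilde H^*M\O(j)$ with the ideal generated by $x_1\cdots x_j$. For a multiset $\tau$ of $j$ nonnegative integers, let $\mm_\tau$ be the monomial symmetric function, and put $[\tau]=\mm_\tau(x_1^2,\ldots,x_j^2)$. This is a square, hence a cycle. The next lemma is the dual form of a computation of Kitchloo and Wilson \cite{kw}.

\begin{lemma}\label{BO}
The classes $[\tau]$ in which every integer $\ge d$ has even multiplicity form a basis of $\cH(H^*B\O(j))$. The other $[\tau]$ are boundaries. Those basis elements for which $0\notin\tau$ form a basis of $\cH(\widetilde H^*M\O(j))$.
\end{lemma}
\begin{proof}
We have $Qx^r=rx^{r+2d-1}$. Pair each odd exponent $r$ with $r+2d-1$; this leaves the even exponents less than $2d$ unpaired. Index the basis $\mm_\tau(x_1,\ldots,x_j)$ by the multiplicities of the exponents. Then $\bigoplus_jH^*B\O(j)$ is a tensor product of complexes, one for each unpaired exponent and one for each pair. The former have zero differential. The latter have basis $e_{u,v}$, where $u$ and $v$ are the multiplicities of $r$ and $r+2d-1$, with
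\[Qe_{u,v}=(v+1)e_{u-1,v+1},\qquad Qe_{0,v}=0 .\]
The homology of such a factor has basis the $e_{0,v}$ with $v$ even, and $e_{0,v}$ is a boundary for $v$ odd. The K\"unneth formula finishes the proof. For $M\O(j)$, omit the exponent $0$.
\end{proof}

Let $E=\{\varepsilon,\ldots,d-1\}$. Let $J_i\subset\cH(H^*B\O(i))$ be spanned by the $[\alpha]$, where $\alpha$ runs over the $i$-element subsets of $E$. Put $D_i=\Pi(J_i)$, so that $D_i(1)=\binom{d-\varepsilon}{i}$.

\begin{lemma}\label{J}
(i) The space $J_i$ is stable under multiplication by symmetric polynomials in $x_1^2,\ldots,x_i^2$.\\
(ii) We have $\Pi\cH(H^*B\O(j))=\sum_iD_i\,\Pi H^*(B\O(j-i);\Q)$. The sum is over $0\le i\le j$, with $i\equiv j\pmod2$ if $\varepsilon=0$. If $\varepsilon=1$, the same formula holds with the reduced cohomology of $M\O$ in place of the cohomology of $B\O$.
\end{lemma}
\begin{proof}
(i) Modulo $2$, the functions $\mm_\alpha(y_1,\ldots,y_i)$ with distinct entries $\ge\varepsilon$ are alternants. So they span the ideal of the ring of symmetric polynomials generated by $(y_1\cdots y_i)^\varepsilon\prod_{r<r'}(y_r+y_{r'})$. Put $y_r=x_r^2$. By Lemma \ref{BO}, the image of this ideal in $Q$-homology is $J_i$.

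(ii) A multiset indexing a basis element in Lemma \ref{BO} is uniquely a union $\alpha\cup\tau'$, where $\alpha$ is a subset of $E$ and every integer $\ge\varepsilon$ has even multiplicity in $\tau'$. Suppose $\tau'$ has $r$ entries. If $r=2c$, then $\tau'$ consists of $c$ equal pairs. If $r=2c+1$, then $\varepsilon=1$ and $\tau'$ consists of $c$ equal pairs and a zero. In both cases the possible $\tau'$ are counted by
\[\prod_{p=1}^c(1-q^{4p})^{-1}=\Pi H^*(B\O(r);\Q).\]
If zero entries are forbidden, this series is multiplied by $q^{4c}$ for $r=2c$ and by $0$ for $r$ odd. The result is $\Pi\widetilde H^*(M\O(r);\Q)$.
\end{proof}

\subsection{A stratification of $G_{n,k}$}
For $V\in G_{n,k}$ put $W=V\cap\C^m$, and define
\[\delta=k-\dim W,\quad a=\dim_\C(W\cap\sqrt{-1}\,W),\quad j=k-\delta-2a,\quad b=m-a-j .\]
The tuples $(a,j,b,\delta)$ that occur are all the tuples of nonnegative integers with $\delta\le\varepsilon$, $2a+j+\delta=k$ and $a+j+b=m$. Their level sets, which we call strata, are the orbits of the group $\GL_m(\C)\ltimes\Hom_\R(\R^\varepsilon,\C^m)$. The stratum $(a,j,b,\delta)$ has the base point
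\[\C^a\oplus\R^j\oplus0\oplus\R^\delta\ \subset\ \C^a\oplus\C^j\oplus\C^b\oplus\R^\varepsilon ,\]
which is fixed by $L=\U(a)\times\O(j)\times\U(b)\subset U$.

\begin{proposition}\label{upper}
We have $\Pi(M)\le\sum_iD_iF_i$, the sum being over admissible $i$.
\end{proposition}
\begin{proof}
The stabiliser of the base point is an extension of $\GL_a(\C)\times\GL_j(\R)\times\GL_b(\C)$ by a contractible unipotent group. So the inclusion of $U/L$ in the stratum is a homotopy equivalence, and the stratum has equivariant cohomology $H^*BL$.

We next find the normal space at the base point. If $\varepsilon=0$, the tangent space of $G_{n,k}$ there is $\Hom_\R(\C^a\oplus\R^j,\sqrt{-1}\,\R^j\oplus\C^b)$. Such a map is induced by a complex linear endomorphism of $\C^m$ exactly when its component $\C^a\to\C^b$ is complex linear. The normal space is therefore the space $\eta$ of conjugate linear maps $\C^a\to\C^b$, a complex representation of dimension $ab$.

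If $\varepsilon=1$, the locus $\delta=1$ is open and is a vector bundle over $G_{2m,k-1}$, so its strata again have normal space $\eta$. The locus $\delta=0$ is $G_{2m,k}$, with normal bundle $\gamma$, so its strata have normal space $\eta\oplus\C^a\oplus\R^j$. In every case the mod $2$ Euler class is a nonzero element of the polynomial ring $H^*BL$.

Order the strata by decreasing $\delta$, and then by increasing $a$. The initial unions are open. Since the Euler classes are not zero divisors, the Thom--Gysin sequences break into short exact sequences; this is the argument of Atiyah and Bott \cite{ab}. Thus $X$ has a finite $Q$-stable filtration, with one quotient for each stratum. That quotient is
\[H^*(B\U(a)\times B\U(b))\otimes H^*B\O(j),\quad\text{shifted by }2ab,\]
except when $\varepsilon=1$ and $\delta=0$, where it is
\[H^*(B\U(a)\times B\U(b))\otimes\widetilde H^*M\O(j),\quad\text{shifted by }2ab+2a .\]
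The operation $Q$ acts on the last factor only. Hence $\Pi(M)$ is at most the sum of the series of the $Q$-homologies of these quotients.

With rational coefficients, the corresponding terms all lie in even degrees. So their series add up to $\Pi H^*_U(G_{n,k};\Q)$. Now the strata $(a,j,b,\delta)$ of $G_{n,k}$ with $j\ge i$ correspond bijectively to the strata $(a,j-i,b,\delta)$ of $G_{n-2i,k-i}$, with the same shifts. (The latter manifold may be a point.) Lemma \ref{J}(ii) therefore gives
\[\Pi(M)\le\sum_{i\text{ admissible}}D_i\,\Pi H^*_{\U(m-i)}(G_{n-2i,k-i};\Q).\]

For admissible $i$, the integers $k-i$ and $n-k-i$ are not both odd. The rational cohomology of $G_{n-2i,k-i}$ is then that of the Grassmannian of $a_i$-planes in $\C^{m-i}$ with degrees doubled (see \cite[Theorem 5.1]{ps}). Its Poincar\'e polynomial is $g_i$. The Serre spectral sequence collapses for parity reasons, so the equivariant series is $F_i$.
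\end{proof}

\subsection{The $C$-module $M$}
For admissible $i$, let $A_i=H^*(B\U(a_i)\times B\U(b_i))$. Restriction to the base point of the stratum $(a_i,i,b_i,\delta_i)$ gives a ring homomorphism
\[\rho_i:M\longrightarrow A_i\otimes\cH(H^*B\O(i)).\]
Let $c'_1,\ldots,c'_{m-i}\in A_i$ be the Chern classes of $\C^{a_i}\oplus\C^{b_i}$, and let $C_i$ be the polynomial ring they generate. Let $Y_i\subset A_i$ be generated by $C_i$ and the squares of the Chern classes of $\C^{a_i}$.

\begin{lemma}\label{Y}
The ring $Y_i$ is a free $C_i$-module, with a homogeneous basis whose degrees are counted by $g_i$. In particular $\Pi(Y_i)=F_i$.
\end{lemma}
\begin{proof}
By Leray--Hirsch, $A_i$ has a homogeneous $C_i$-basis consisting of polynomials in the Chern classes of $\C^{a_i}$. Its degrees are counted by the Gaussian coefficient in $q^2$. As the characteristic is $2$, the squares of the basis elements span $Y_i$ over $C_i$. The extension of fraction fields given by $C_i\subset A_i$ is separable, since it lies in the Galois extension generated by the Chern roots. In a finite separable extension of characteristic $2$, the squares of a basis again form a basis. So these squares are linearly independent over $C_i$.
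\end{proof}

\begin{proposition}\label{structure}
The graded $C$-module $M$ has a finite filtration whose quotients are shifts of the modules $C/\langle c_{m-i+1},\ldots,c_m\rangle$, with $i$ admissible. For each $i$, the shifts that occur are counted by the polynomial $D_ig_i$.
\end{proposition}
\begin{proof}
Let $M_i$ be the intersection of the kernels of the $\rho_{i'}$ for admissible $i'<i$. It is a $C$-submodule of $M$. We claim that, for admissible $i$,
\begin{equation}\label{contain}
\rho_i(M_i)\supset Y_i\otimes J_i .
\end{equation}

The equivariant bundle $\gamma$ defines a map $\cH(H^*B\O(k))\to M$. Let $\alpha\subset E$ have $i$ elements, and let $\pi$ be a multiset of $a_i$ nonnegative integers. Let $\phi\in M$ be the image of $[\tau]$, where $\tau=\alpha\cup\pi\cup\pi\cup0^{\delta_i}$ and $0^\delta$ denotes $\delta$ zeros.

Let $i'$ be admissible, and let $u_1,\ldots,u_a$ be the Chern roots of $\C^a$, where $a=a_{i'}$. At the corresponding base point, the square of the total Stiefel--Whitney class of $\gamma$ is $\prod_r(1+u_r)^2\prod_r(1+x_r^2)$. Hence
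\[\rho_{i'}(\phi)=\mm_\tau(u_1,u_1,\ldots,u_a,u_a,x_1^2,\ldots,x_{i'}^2,0^{\delta_{i'}}).\]
Terms with different exponents on the two copies of some $u_r$ cancel in pairs. What remains is
\[\rho_{i'}(\phi)=\sum\mm_{\pi'}(u_1^2,\ldots,u_a^2)\otimes[\alpha'],\]
summed over the decompositions $\tau=\alpha'\cup\pi'\cup\pi'\cup0^{\delta_{i'}}$ in which $\alpha'$ has $i'$ entries.

If $\varepsilon=1$ then $0\notin\alpha$, and if $\varepsilon=0$ then $\delta_i=\delta_{i'}=0$. In either case, parity of multiplicities forces every element of $\alpha$ to occur in $\alpha'$. So the sum is empty when $i'<i$. When $i'=i$, it has the single term $\mm_\pi(u_1^2,\ldots,u_a^2)\otimes[\alpha]$. Thus $\phi\in M_i$. Varying $\alpha$ and $\pi$, we see that $\rho_i(M_i)$ contains $y\otimes J_i$ for every polynomial $y$ in the squares of the Chern classes of $\C^{a_i}$.

The action of $C$ on the target of $\rho_i$ is given by
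\[1+c_1+\cdots+c_m\longmapsto(1+c_1'+\cdots+c'_{m-i})\prod_{r=1}^i(1+x_r^2).\]
Let $J_i^{\ge p}$ be the part of $J_i$ in degrees $\ge p$. By Lemma \ref{J}(i), the spaces $Y_i\otimes J_i^{\ge p}$ are $C$-submodules, and they form a finite filtration of $Y_i\otimes J_i$. On its quotients, $c_r$ acts as $c'_r$ for $r\le m-i$ and as zero for $r>m-i$. So each quotient is generated over $C$ by elements already found in $\rho_i(M_i)$. Descending induction on $p$ proves \eqref{contain}.

By \eqref{contain}, Lemma \ref{Y} and Proposition \ref{upper},
\[\Pi(M)\ \ge\ \sum_i\Pi(\rho_i(M_i))\ \ge\ \sum_iD_iF_i\ \ge\ \Pi(M).\]
Equality holds throughout. Hence the $M_i$ form a finite filtration of $M$, ending in zero, with quotients $Y_i\otimes J_i$. Refine it by the $Y_i\otimes J_i^{\ge p}$ and apply Lemma \ref{Y}.
\end{proof}

\noindent{\em Proof of Theorem \ref{main2}.}
The ring $H^*G_{n,k}$ is generated by the Stiefel--Whitney classes of $\gamma$, and these extend to $X$. By Leray--Hirsch, $X$ is $C$-free and $X\otimes_C\F_2=H^*G_{n,k}$.

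Form the Koszul complex $X\otimes\bigwedge(z_1,\ldots,z_m)$ with $\partial z_r=c_r$. Give $z_r$ degree $2r-2d+1$, so that $\partial+Q$ is a differential of degree $2d-1$. The $\partial$-homology is $H^*G_{n,k}$, concentrated in exterior degree zero. So the homology of $\partial+Q$ is $H^*(G_{n,k};Q)$. On the other hand, the finite filtration by exterior degree gives a spectral sequence converging to this homology, with $E_2=\tor^C_*(M,\F_2)$.

The graded space $\tor^C_*(C/\langle c_{m-i+1},\ldots,c_m\rangle,\F_2)$ is the exterior algebra on $z_{m-i+1},\ldots,z_m$. By Proposition \ref{structure} and the long exact sequences for $\tor$,
\begin{equation}\label{final}
\Pi H^*(G_{n,k};Q)\ \le\ \sum_{i\text{ admissible}}D_i\,g_i\prod_{r=m-i+1}^m(1+q^{2r-2d+1}).
\end{equation}
At $q=1$ the right side is $\sum_i2^i\binom{d-\varepsilon}{i}\binom{m-i}{a_i}$. Since $l=m-d+\varepsilon\ge0$, this is the coefficient of $z^k$ in
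\begin{align*}
(1+z)^\varepsilon\sum_{i=0}^{d-\varepsilon}\binom{d-\varepsilon}{i}(2z)^i(1+z^2)^{m-i}
&=(1+z)^\varepsilon(1+2z+z^2)^{d-\varepsilon}(1+z^2)^l\\
&=(1+z)^{2d-\varepsilon}(1+z^2)^l ;
\end{align*}
the terms with $i$ not admissible contribute nothing to that coefficient. The coefficient is the last sum in \eqref{KL}. So both inequalities in \eqref{KL} are equalities, and equality in the first means that there are no further differentials.\hfill$\Box$

\begin{remark}\label{graded}
Since the two sides of \eqref{final} agree at $q=1$, they are equal whenever $n\ge2^{h+1}-\varepsilon$. Thus \eqref{final} gives the Poincar\'e polynomial of $H^*(G_{n,k};Q_h)$, and hence the degrees of a $K(h)_*$-basis of $K(h)^*(G_{n,k})$.

For $h=1$, the dimension in Theorem \ref{main2} is $N+2N'$, $N+4N'$ and $2N+2N'$ in cases (a), (b) and (c) respectively. This agrees with the mod $2$ $K$-theory obtained from Theorem \ref{main} by universal coefficients.
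\end{remark}

\end{document}
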